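\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it #1.}}

\begin{document}

\begin{center}{\bf\large The range of the magnetic flux and uniqueness of solutions\\[2mm]
in the gravitational Maxwell gauged $O(3)$ sigma model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the equation
$$-\Delta u+A_0\prod_{j=1}^k|x-p_j|^{-2an_j}\frac{e^u}{(1+e^u)^{1+a}}=4\pi\sum_{j=1}^kn_j\delta_{p_j}-4\pi\sum_{j=1}^lm_j\delta_{q_j}\quad\text{in }\R^2$$
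for an arbitrary position of the points, and set $N=\sum n_j$, $M=\sum m_j$. In the physical range $aN<1$ we prove that a solution with $u/\ln|x|\to\beta$ at infinity exists if and only if
$$2M-2N<\beta\le 2aN-2\qquad\text{or}\qquad \beta>\max\{4/a-2N-2M,\ 2M-2N\},$$
and that it is unique in the first case. For $aN=1$ and $an_j<1$, the solutions tending to $-\infty$ are again unique, and we find their exact range, which depends on $A_0$. For $aN>1$ and $an_j<1$, the admissible $\beta$ form a bounded interval, with at least two solutions for each interior value. These results sharpen the main theorem of Chen, Hajaiej and V\'eron and correct some of their statements.
\end{abstract}

\noindent{\bf Keywords}: Gauged sigma model; Non-topological solution; Uniqueness; Magnetic flux.

\noindent{\small{\bf MSC2020}: 35J61, 35A02, 35R06, 81T13.}

\tableofcontents

\section{Introduction}

The subject of this paper is the equation
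\begin{equation}\label{E}
-\Delta u+\PP(x)f(u)=4\pi\sum_{j=1}^kn_j\delta_{p_j}-4\pi\sum_{j=1}^lm_j\delta_{q_j}\quad\text{in }\R^2,
\end{equation}
where $a>0$, $A_0>0$ and
$$\PP(x)=A_0\prod_{j=1}^k|x-p_j|^{-2an_j},\qquad f(t)=\frac{e^t}{(1+e^t)^{1+a}}.$$
The points $p_j,q_j$ are distinct and form a nonempty set $\Sigma$, and $n_j,m_j$ are positive integers. As in \cite{CHV}, we assume throughout that $an_j<1$ for all $j$. We put
$$N=\sum n_j,\qquad M=\sum m_j,\qquad b=2(N-M).$$
The assumption on the $n_j$ is automatic when $aN<1$.

\begin{definition}
A solution is a function $u\in L^1_{loc}(\R^2)$ satisfying (\ref{E}) in the sense of distributions. It is topological, of type I, or of type II if its limit at infinity is respectively finite, $-\infty$, or $+\infty$. It has exponent $\beta\in\R$ if $u(x)/\ln|x|\to\beta$ as $|x|\to\infty$. Its flux is $\mathcal M(u)=\int_{\R^2}\PP f(u)\,dx$.
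\end{definition}

By Lemma \ref{rep} below, topological solutions, type I solutions and type II solutions of finite flux all have an exponent, and
$$\mathcal M(u)=2\pi(b+\beta).$$
We ask which exponents occur, and whether the exponent determines the solution. The obstacle is that $f$ is not monotone.

\subsection{Physical models and related equations}

Equation (\ref{E}) is the scalar form of the self-dual equations of the Maxwell gauged $O(3)$ sigma model coupled to Einstein's equations, see \cite{Y} and \cite[Section 1.1]{CHV}. The parameter $a$ is a rescaled gravitational constant and is very small, so the case of physical interest is $aN<1$.

For $aN<1$ and $N-M\ge2$, Chae \cite{Ch} obtained type I solutions with $-\min\{6,b\}<\beta<-2$, and Song \cite{S} reached $-b<\beta<-2$. Radial solutions with one singular point were studied by Chern and Yang \cite{CY} and classified by Choi and Han \cite{CH1}. For several points, Choi and Han \cite{CH2} built non-topological solutions by a perturbation argument. The closest work to ours is that of Chen, Hajaiej and V\'eron \cite{CHV}. For $aN\le1$, their Theorems 1.2(i) and 1.3 state that a minimal type I solution exists for $-b<\beta\le2aN-2$. To our knowledge, neither the uniqueness of type I solutions nor the range of type II solutions was known for a general set $\Sigma$.

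\subsection{Main results}

Set
$$\beta^*=2aN-2,\qquad \beta^{**}=\max\Big\{\frac4a-2N-2M,\ 2M-2N\Big\}.$$
The first theorem classifies the type I solutions when $aN\le 1$.

\begin{teo}\label{T1}
Let $aN\le1$.

\noindent$(i)$ If $aN<1$, a type I solution with exponent $\beta$ exists if and only if $-b<\beta\le\beta^*$.

\noindent$(ii)$ If $aN=1$, a type I solution with exponent $\beta$ exists if and only if
$$-b<\beta\le0\quad\text{and}\quad b^2-\beta^2<\frac{2A_0}{a}.$$
$(iii)$ In both cases there is only one type I solution $u_\beta$ with exponent $\beta$, and $u_\beta\le u$ for every solution $u$ with exponent at least $\beta$. At infinity,
$$u_\beta=\beta\ln|x|+C+o(1)\ \text{ if }\beta<\beta^*,\qquad u_{\beta^*}=\beta^*\ln|x|-2\ln\ln|x|+O(1).$$
\end{teo}

The second theorem finds all the other exponents in the physical range.

\begin{teo}\label{T2}
Let $aN<1$ and $\beta>\beta^*$. A solution with exponent $\beta$ exists if and only if $\beta>\beta^{**}$. Such solutions are of type II and satisfy $u=\beta\ln|x|+C+o(1)$, where $C$ stays in a bounded set when $\beta$ is fixed.
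\end{teo}

For $aN<1$, the finite fluxes of the solutions of the three types therefore form exactly the set
$$\big(0,\ 4\pi((1+a)N-M-1)\big]\ \cup\ \big(8\pi\max\{0,\tfrac1a-M\},\ \infty\big),$$
the first interval being possibly empty. This set depends neither on $A_0$ nor on the position of the points. The picture is different for $aN>1$.

\begin{teo}\label{T3}
Let $aN>1$. There is a finite $\bar\beta>-b$ such that (\ref{E}) has at least two solutions with exponent $\beta$ if $-b<\beta<\bar\beta$, at least one if $\beta=\bar\beta$, and none otherwise. They satisfy $u=\beta\ln|x|+C+o(1)$, where $C$ stays in a bounded set when $\beta$ is fixed. Moreover $\bar\beta\to-b$ as $A_0\to0$, and $\bar\beta\to\infty$ as $A_0\to\infty$.
\end{teo}

\begin{table}[h]\centering\small
\caption{Exact ranges of the exponent}\smallskip
\begin{tabular}{|c|c|c|c|}\hline
Assumption & Type & Range of $\beta$ & Number of solutions\\ \hline
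$aN<1$ & I & $(-b,\beta^*]$ & exactly one\\ \hline
$aN<1$ & II & $(\beta^{**},\infty)$ & at least one\\ \hline
$aN=1$ & I & $\beta\in(-b,0]$, $\ b^2-\beta^2<2A_0/a$ & exactly one\\ \hline
$aN>1$ & given by the sign of $\beta$ & $(-b,\bar\beta]$ & at least two if $\beta<\bar\beta$\\ \hline
\end{tabular}
\end{table}

We do not determine the type II exponents in the borderline case $aN=1$, and we have no formula for $\bar\beta$.

The existence statement in Theorem \ref{T1}$(i)$, with the asymptotics, is the one given in \cite{CHV}. Other statements of that paper need correction. Its Theorems 1.2(ii), 1.4 and 1.5 assert that, for fixed $\beta$, there are solutions $u_i=\beta\ln|x|+C_i+o(1)$ with $C_i\to\infty$. Theorems \ref{T2} and \ref{T3} exclude this when $aN\ne1$. Also, the range stated there for $aN=1$ is too large when $A_0$ is small. The discrepancy comes from an upper barrier $\Gamma*g_\beta$, with $\Gamma$ the fundamental solution of $-\Delta$, which tends to $-\infty$ but is used as if it tended to $+\infty$. We therefore use no result of \cite{CHV}.

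Our proofs of uniqueness and nonexistence start from the fact that the conformal factor $\PP(1+e^u)^{-a}$ has a superharmonic logarithm. H\"ormander's $L^2$ estimate \cite{H} then shows that type I solutions are stable, and Berndtsson's convexity theorem \cite{B} gives the sharp obstructions. Deriving obstructions from this convexity is an idea from K\"ahler--Einstein geometry \cite{Be}. For gravitating vortices on compact surfaces of fixed area, uniqueness and obstructions were obtained from the geodesic convexity of another functional in \cite{AGGPY}. For type II solutions we combine blow-up analysis with degree theory, as Choe, Kim and Lin \cite{CKL} did for the Chern--Simons--Higgs equation. Their theorem leaves out finitely many fluxes, whereas here no value has to be left out.

Section 2 collects the basic tools. Section 3 proves existence and uniqueness of type I solutions, and Section 4 constructs the type II solutions. Section 5 proves Theorem \ref{T3}. Section 6 contains the obstructions which complete Theorems \ref{T1} and \ref{T2}.

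\section{Preliminary}

\subsection{Regularity}

We identify $\R^2$ with $\C$ and set
$$\Pi=\prod|x-p_j|^{2n_j},\qquad Q=\prod|x-q_j|^{2m_j},\qquad v=u-\ln(Q/\Pi).$$
Then (\ref{E}) becomes
\begin{equation}\label{V}
\Delta v=h(x,v)\quad\text{in }\R^2,
\end{equation}
where
$$h=sE,\qquad E(x,t)=\frac{A_0}{(\Pi+Qe^t)^a},\qquad s(x,t)=\frac{Qe^t}{\Pi+Qe^t}.$$
We write $h(v)$ for the function $h(x,v(x))$, and a prime for $\partial_t$. We have
\begin{equation}\label{der}
E'=-ah,\qquad h'=h\,(1-(1+a)s),\qquad |h'|+|h''|\le Ch,
\end{equation}
\begin{equation}\label{bd}
h\le E\le\min\{\PP,\ A_0Q^{-a}e^{-at}\},\qquad h\le\PP e^tQ/\Pi .
\end{equation}
Since $\PP\in L^r_{loc}$ for some $r>1$, solutions of (\ref{V}) are continuous. Since $\Pi$ and $Q$ have no common zero, $h$ is smooth, and so the solutions are smooth.

A function $v$ has {\it slope} $\alpha$ if $v/\ln|x|\to\alpha$ at infinity. The slope of $v$ and the exponent of $u$ are related by
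$$\alpha=b+\beta,$$
and we keep this relation between the two letters. We say that $v$ is of type I if $u$ is.

\subsection{Basic estimates}

If $w$ is subharmonic in $\R^2$, with mean $\bar w(R)$ on $\partial B_R$, then $\int\Delta w=2\pi\lim\bar w(R)/\ln R$. In particular:
\begin{equation}\label{liou}
\text{a nonnegative subharmonic function in $\R^2$ which is $o(\ln|x|)$ is constant.}
\end{equation}
Let $S^2=\R^2\cup\{\infty\}$ and
$$\ell=\tfrac12\ln(1+|x|^2),\qquad \rho=\frac{\Delta\ell}{2\pi}=\frac{1}{\pi(1+|x|^2)^2},\qquad d(x,y)=|x-y|e^{-\ell(x)-\ell(y)}.$$
Thus $\rho\,dx$ is the normalized area of $S^2$ and $d\le1$ is the chordal distance. We write $\av{w}=\int w\rho\,dx$ and $\|g\|_r=\|g/\rho\|_{L^r(\rho\,dx)}$. If $g\in L^{r_0}_{loc}$ with $r_0>1$ and $g=O(|x|^{-2-\varepsilon})$, then $\|g\|_r<\infty$ for $r>1$ close to $1$.

For a positive measure $\mu$ on $S^2$ of finite mass $|\mu|$, put $G\mu(x)=\int\ln d(x,y)\,d\mu(y)$. Then
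$$G\mu\le0,\qquad \Delta G\mu=2\pi(\mu-|\mu|\rho),\qquad \av{G\mu}=-|\mu|/2.$$
For $r>1$, the map $g\mapsto G(g\,dx)$ is compact from the norm $\|\cdot\|_r$ to $C(S^2)$. Jensen's inequality gives, as in Brezis and Merle \cite{BM},
\begin{equation}\label{BM}
\av{e^{-\gamma G\mu}}\le\frac{2}{2-\gamma|\mu|}\qquad\text{if }0<\gamma|\mu|<2 .
\end{equation}
Splitting the measures gives a local version: {\it if $\mu_n\to\mu$ weakly on $S^2$ and $\gamma\mu(\{y\})<2$, then for large $n$ the functions $e^{-\gamma G\mu_n}$ are bounded in $L^1(\rho\,dx)$ on a neighbourhood of $y$.}

\begin{lemma}\label{rep}
Let $v$ solve (\ref{V}). Assume either that $v\le C(1+\ell)$, or that $h(v)\in L^1(\R^2)$ and $v\ge-C(1+\ell)$. Then $\mu=\frac1{2\pi}h(v)\,dx$ has finite mass $\alpha>0$, $v$ has slope $\alpha$, and for some constant $c$,
\begin{equation}\label{pot}
v=c+\alpha\ell+G\mu .
\end{equation}
\end{lemma}
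\pf In the first case the mass is finite because $v$ is subharmonic. Let $|x|$ be large. Since $h$ is bounded near infinity, the disc $B_1(x)$ contributes at most $C+C\mu(B_1(x))\ln|x|$ to $|G\mu(x)|$. Outside this disc $|\ln d(x,y)|\le C\ln|x|$, and for fixed $y$ the quantity $\ln d(x,y)$ stays bounded as $x\to\infty$. By dominated convergence, $G\mu=o(\ln|x|)$. The function $v-\alpha\ell-G\mu$ is harmonic and bounded on one side by a multiple of $1+\ell$, so it is constant. \qed

\begin{lemma}\label{dec}
Let $u$ be a solution with exponent $\beta$.

\noindent$(i)$ If $aN>1$, or $\beta<\beta^*$, or $a\beta>2-2aN$, then $h(v)=O(|x|^{-2-\varepsilon})$ for some $\varepsilon>0$, and $v-\alpha\ell\in C(S^2)$.

\noindent$(ii)$ If $aN<1$, then $\beta\le\beta^*$ or $a\beta>2-2aN$.
\end{lemma}
\pf At infinity $h(v)$ is comparable to $|x|^{-2aN}\min\{e^u,e^{-au}\}$. With (\ref{pot}) this gives $(i)$. Let $aN<1$. If $\beta^*<\beta\le0$, then $h(v)\ge|x|^{-2}$ for large $|x|$. If $0<a\beta\le2-2aN$, then (\ref{pot}) gives $0<u\le\beta\ln|x|+C$ for large $|x|$, so $h(v)\ge c|x|^{-2}$ there. Both cases contradict $h(v)\in L^1$. \qed

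\subsection{Related problems}

A subsolution of (\ref{V}) is a function in $W^{2,r}_{loc}(\R^2)$, $r>1$, with $\Delta v\ge h(v)$. For a supersolution the inequality is reversed.

\begin{lemma}\label{ss}
Let $\underline v\le\overline v$ be a subsolution and a supersolution, and let $\underline v$ have slope $\alpha$. Then there is a solution $v$ of slope $\alpha$ with $\underline v\le v\le\overline v$.
\end{lemma}
\pf The classical method gives a solution $v_R$ in $B_R$ with $\underline v\le v_R\le\overline v$ and $v_R=\underline v$ on $\partial B_R$. Comparing normal derivatives, and using that $\underline v$ is subharmonic, we get $\int_{B_R}h(v_R)\le\int_{B_R}\Delta\underline v\le2\pi\alpha$. A sequence $v_{R_n}$, $R_n\to\infty$, converges locally to a solution $v$ between $\underline v$ and $\overline v$, and $\int h(v)\le2\pi\alpha$ by Fatou's lemma. By Lemma \ref{rep}, $v$ has a slope, which is at most $\alpha$. Since $v\ge\underline v$, it equals $\alpha$. \qed

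When $aN>1$ or $a\beta>2-2aN$ we use degree theory. For $w\in C(S^2)$ and $t\in[0,1]$, set
\begin{equation}\label{T}
\mu_w=\tfrac1{2\pi}h(\alpha\ell+w)\,dx,\qquad T_{\alpha,t}(w)=\av{w}+|\mu_w|-\alpha+t\big(G\mu_w+\tfrac12|\mu_w|\big).
\end{equation}
By (\ref{bd}) and dominated convergence, $T$ is continuous and compact with values in $C(S^2)$. Taking averages, we see that $w$ is a fixed point exactly when
\begin{equation}\label{fix}
|\mu_w|=\alpha,\qquad w=\av{w}+t\big(G\mu_w+\tfrac\alpha2\big).
\end{equation}
By Lemmas \ref{rep} and \ref{dec}, the fixed points of $T_{\alpha,1}$ correspond to the solutions $v=\alpha\ell+w$ of slope $\alpha$. The map $T_{\alpha,0}$ takes its values in the constants. Hence the Leray--Schauder degree of $I-T_{\alpha,0}$ is the Brouwer degree of the real function $c\mapsto\alpha-|\mu_c|$.

\section{Minimal solutions and uniqueness}

In this section $aN\le1$. Given a type I solution $v$, we fix $R_0\ge e$ such that $\Sigma\subset B_{R_0/2}$ and $s(v)\le\frac1{2+2a}$ for $|x|\ge R_0$. By (\ref{der}),
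\begin{equation}\label{mono}
h'(x,t)\ge\tfrac12h(x,t)\qquad\text{if }|x|\ge R_0\text{ and }t\le v(x).
\end{equation}
Since $\alpha>0$ and $\beta\le0$, the existence of $v$ implies $N>M$.

\subsection{Stability}

\begin{proposition}\label{stab}
Let $v$ be a type I solution. There is $R\ge R_0$ such that
$$\mathcal Q_R(\xi):=\int_{\R^2}|\nabla\xi|^2dx+\int_{B_R}h'(v)\xi^2dx>0\qquad\text{for all }\xi\in H^1(S^2)\setminus\{0\}.$$
\end{proposition}
\pf The functions $h,h',E,s$ are evaluated at $v$, and $\sigma=s(1-s)$. The function $\phi=-\ln E$ is smooth. Outside $\Sigma$ it equals $a\ln(1+e^u)-\ln\PP$, so
$$\Delta\phi=aD,\qquad D=s^2E+\sigma|\nabla u|^2>0 .$$

\step{Step 1: H\"ormander's inequality} We claim that for real $\zeta\in C_c^\infty(\R^2)$,
\begin{equation}\label{hor}
a\int\zeta^2E\,dx\le\int\frac{|\nabla\zeta|^2}{D}E\,dx .
\end{equation}
In $L^2(e^{-\phi}dx)$ the formal adjoint of $\partial_{\bar z}$ is $\bar\partial^*=-\partial_z+\phi_z$. For $g\in C_c^\infty(\R^2,\C)$, integration by parts gives
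$$\|\bar\partial^*g\|^2=\|g_{\bar z}\|^2+\int\phi_{z\bar z}|g|^2e^{-\phi}dx .$$
Hence
$$|(\zeta,\bar\partial^*g)|^2=|(\zeta_{\bar z},g)|^2\le\|\bar\partial^*g\|^2\int\frac{|\nabla\zeta|^2}{\Delta\phi}e^{-\phi}dx .$$
A function orthogonal to all the $\bar\partial^*g$ is entire. Since $u\to-\infty$ and $aN\le1$, we have $e^{-\phi}\ge c|x|^{-2}$ at infinity, so no nonzero entire function lies in $L^2(e^{-\phi}dx)$. The $\bar\partial^*g$ are therefore dense, and (\ref{hor}) follows.

\step{Step 2: weak stability} For real $\xi\in C_c^\infty(\R^2)$ we have $\nabla(s\xi)=s\nabla\xi+\sigma\xi\nabla u$. Expanding the squares,
$$E|\nabla(s\xi)|^2+\sigma|h\xi-4u_z\xi_{\bar z}|^2=D\big(|\nabla\xi|^2+\sigma E\xi^2\big).$$
Since $h'=E(\sigma-as^2)$, inequality (\ref{hor}) with $\zeta=s\xi$ gives
\begin{equation}\label{Q}
\mathcal Q(\xi):=\int\big(|\nabla\xi|^2+h'\xi^2\big)dx\ge\int\frac\sigma D\,|h\xi-4u_z\xi_{\bar z}|^2dx .
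\end{equation}
Let $\mathcal H$ be the space of $\xi\in H^1(S^2)$ with $\int h\xi^2<\infty$. By truncation, logarithmic cut-off and mollification, $C_c^\infty(\R^2)$ is dense in $\mathcal H$. By Fatou's lemma, (\ref{Q}) holds on $\mathcal H$.

\step{Step 3: strict stability} Suppose that the proposition fails. For each integer $n\ge R_0$ there is a nonzero $\xi_n\ge0$ with $\mathcal Q_n(\xi_n)\le0$. By (\ref{mono}), $\int|\nabla\xi_n|^2\le C\int_{B_{R_0}}\xi_n^2$. We may thus normalize $\int_{B_{R_0}}\xi_n^2=1$, and a subsequence converges weakly in $H^1(S^2)$ to some $\xi\ge0$, $\xi\not\equiv0$. As $\mathcal Q_R$ increases with $R\ge R_0$, we get $\mathcal Q_R(\xi)\le0$ for all such $R$. Hence $\xi\in\mathcal H$ and $\mathcal Q(\xi)\le0$.

By (\ref{Q}), $\xi$ minimizes $\mathcal Q$. So $\Delta\xi=h'\xi$, the function $\xi$ is smooth and positive, and $u_z\xi_{\bar z}=\xi u_{z\bar z}$ outside $\Sigma$. On a small punctured disc around $p_1$ we have $u_z\ne0$, and the last identity says that $F=\xi/u_z$ is holomorphic there. It has no zero. Differentiating (\ref{E}) gives $\Delta u_z=h'u_z+h(\ln\PP)_z$, so
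$$0=\Delta(Fu_z)-h'Fu_z=h\big(F_z+F(\ln\PP)_z\big).$$
Therefore $F_z/F=\sum_jan_j/(z-p_j)$. The winding number of $F$ around $p_1$ is then $an_1\in(0,1)$, which is impossible. \qed

\begin{lemma}\label{move}
Let $v$ be a type I solution of slope $\alpha$.

\noindent$(i)$ There are solutions $v^\varepsilon\le v$ of slope $\alpha-\varepsilon$ which converge locally uniformly to $v$ as $\varepsilon\downarrow0$.

\noindent$(ii)$ For some $A'<A_0$, equation (\ref{V}) with $A'$ in place of $A_0$ has a supersolution $\overline v$ such that $\overline v-v$ is bounded.
\end{lemma}
\pf Take $R$ from Proposition \ref{stab} and let $V=h'(v)1_{B_R}$. The operator $-\Delta+V$ has a positive first eigenvalue on $S^2$. So $-\Delta\varphi+V\varphi=\rho$ has a solution $\varphi\in C(S^2)$ with $\min\varphi>0$.

$(i)$ For large $K$, the function $\psi=K\varphi+\ell$ is positive, has slope $1$ and satisfies $-\Delta\psi+V\psi\ge\rho$. Thus
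$$\Delta(v-\varepsilon\psi)\ge h(v)-\varepsilon V\psi+\varepsilon\rho\ge h(v-\varepsilon\psi)$$
for small $\varepsilon$. The last inequality follows from Taylor's formula in $B_R$ and from (\ref{mono}) outside. Apply Lemma \ref{ss} to the pair $v-\varepsilon\psi\le v$.

$(ii)$ By (\ref{mono}), $-\Delta\varphi+h'(v)\varphi\ge ch(v)$ in $\R^2$ for some $c>0$. Let $\overline v=v+\varepsilon\varphi$ with $\varepsilon$ small. By (\ref{der}),
$$\Delta\overline v\le h(v)+\varepsilon h'(v)\varphi-c\varepsilon h(v)\le h(\overline v)-\tfrac12c\varepsilon h(v)\le(1-\tfrac14c\varepsilon)h(\overline v).$$
Take $A'=(1-\frac14c\varepsilon)A_0$. \qed

\subsection{Comparison}

\begin{proposition}\label{comp}
Let $v$ be a type I solution of slope $\alpha$, and let $\tilde v$ be a solution of slope $\tilde\alpha\ge\alpha$. Then $v\le\tilde v$.
\end{proposition}
\pf Every solution $w\le v$ is of type I and has slope at most $\alpha$. For such $w$, put
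$$\omega(w)=\max_{\overline B_{R_0}}(w-\tilde v).$$
If $\omega(w)\le0$, then $(w-\tilde v)_+$ is subharmonic by (\ref{mono}). It is $o(\ln|x|)$ and vanishes in $B_{R_0}$, so $w\le\tilde v$ by (\ref{liou}).

It is thus enough to exclude $\omega(v)>0$. Assume this inequality, and let $\mathcal F$ be the set of solutions $w\le v$ with $\omega(w)\ge0$. For $w\in\mathcal F$ we have $v-w\ge0$ and $|\Delta(v-w)|\le\PP$, and $\min_{\overline B_{R_0}}(v-w)$ is bounded independently of $w$. By Harnack's inequality and elliptic estimates, $\mathcal F$ is compact for locally uniform convergence. The slope $\frac1{2\pi}\int h(w)$ is lower semicontinuous, so it attains its minimum on $\mathcal F$ at some $w$.

Lemma \ref{move}$(i)$ applied to $v$ shows that this minimum is less than $\alpha$. Applied to $w$, it shows that $\omega(w)=0$. So $w\le\tilde v$ with equality at some point, and $w=\tilde v$ by the strong maximum principle. This contradicts $\tilde\alpha\ge\alpha$. \qed

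\subsection{Existence}

\begin{lemma}\label{below}
Let $\overline v$ be a supersolution of slope $\alpha\in(0,b+\beta^*]$ with $\overline v+\ln(Q/\Pi)\to-\infty$ at infinity. Then for every $\alpha'\in(0,\alpha]$ there is a type I solution of slope $\alpha'$.
\end{lemma}
\pf Let $\alpha'<\alpha$, and for $t<0$ put
$$g_t=\PP\min\{1,\ e^{t+\alpha'\ell}Q/\Pi\},\qquad \mu_t=\tfrac1{2\pi}g_t\,dx .$$
Since $\alpha'-b<\beta^*$, we have $\|g_t\|_r\to0$ as $t\to-\infty$ for some $r>1$. Fix $t$ such that $|\mu_t|\le\alpha'$ and $t+\alpha'\ell\le\overline v$. The function $\underline v=t+\alpha'\ell+G\mu_t$ has slope $\alpha'$ and lies below $t+\alpha'\ell$. By (\ref{bd}),
$$\Delta\underline v=g_t+2\pi(\alpha'-|\mu_t|)\rho\ge g_t\ge h(\underline v).$$
Lemma \ref{ss} gives a solution $v_{\alpha'}\le\overline v$ of slope $\alpha'$, which is of type I. By Proposition \ref{comp}, $v_{\alpha'}$ increases with $\alpha'$. Its limit as $\alpha'\uparrow\alpha$ is a solution between $v_{\alpha'}$ and $\overline v$, so it is of type I and has slope $\alpha$. \qed

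\noindent{\bf Proof of Theorem \ref{T1}, except for the necessity in $(ii)$.}
The necessity in $(i)$ follows from $\alpha>0$ and Lemma \ref{dec}$(ii)$. Uniqueness and minimality follow from Proposition \ref{comp}.

\step{Existence} Let $\beta$ be as in $(i)$ or $(ii)$. The limit of $|x|^2\PP$ at infinity is $+\infty$ if $aN<1$ and $A_0$ if $aN=1$. In both cases we can choose $A_1$ with
$$0<\tfrac a2(b^2-\beta^2)<A_1<\lim_{|x|\to\infty}|x|^2\PP .$$
Since $\int_\R f=1/a$, there are $L\in\R$ and a smooth function $g\le A_1f$, positive on $(-\infty,L)$ and zero on $[L,\infty)$, with $\int_\R g=\frac12(b^2-\beta^2)$. Let $U$ solve
$$\frac{dU}{dt}=-\Big(b^2-2\int_U^\infty g\Big)^{1/2},\qquad U(0)=L .$$
Then $d^2U/dt^2=g(U)$, and $U=L-bt$ for $t\le0$. As $t\to\infty$, $U\to-\infty$ and $dU/dt\to\beta$. The function
$$\overline v=U\big(\ln(|x|/R)\big)+b\ln|x|$$
is constant in $B_R$, has slope $b+\beta$, and satisfies $\Delta\overline v=|x|^{-2}g(U)$. For $|x|\ge R$ we have $\overline v+\ln(Q/\Pi)=U+O(1/R)$. As $\ln f$ is Lipschitz, for large $R$ we obtain $h(\overline v)\ge A_1|x|^{-2}f(U)\ge\Delta\overline v$ there. So $\overline v$ is a supersolution, and Lemma \ref{below} applies.

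\step{Asymptotics} For $\beta<\beta^*$, use Lemma \ref{dec}$(i)$. For $\beta=\beta^*$, let $W_C=\alpha\ln|x|-2\ln\ln|x|+C$, so that $\Delta W_C=2(|x|\ln|x|)^{-2}$. If $|x|\ge R_0$ and $t\le v(x)$, then $h(x,t)$ is comparable to $|x|^{-2-\alpha}e^t$. So for large $C$ we have $\Delta v\ge\Delta W_C$ where $v>W_C$, and $\Delta v\le\Delta W_{-C}$ where $v<W_{-C}$. Also $W_{-C}<v<W_C$ on $\partial B_{R_0}$. The functions $(v-W_C)_+$ and $(W_{-C}-v)_+$, extended by zero in $B_{R_0}$, are then subharmonic, and they vanish by (\ref{liou}). \qed

\section{Non-topological solutions of type II}

In this section $aN<1$ and $\beta>\beta^{**}$. In terms of the slope, the latter condition is $\alpha>\max\{0,4/a-4M\}$. We fix $\alpha_1>0$, to be chosen in Section 4.2, and deform the data: for $\theta\in[0,1]$,
$$\Pi_\theta=\Pi^{1-\theta},\qquad Q_\theta=Q^{1-\theta}(1+|x|^2)^{2\theta/a},\qquad \alpha_\theta=(1-\theta)\alpha+\theta\alpha_1 .$$
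The functions $\Pi_\theta$ and $Q_\theta$ grow like $|x|^{2N_\theta}$ and $|x|^{2M_\theta}$, where $N_\theta=(1-\theta)N$ and $M_\theta=(1-\theta)M+2\theta/a$. For all $\theta$,
\begin{equation}\label{adm}
aN_\theta<1,\qquad N_\theta+M_\theta>0,\qquad \alpha_\theta>\max\{0,\ 4/a-4M_\theta\}.
\end{equation}
Averaging the two lower bounds on $\alpha_\theta$ gives $a(\alpha_\theta+2M_\theta)\ge2+\varepsilon_0$ for some fixed $\varepsilon_0>0$. For $\theta=0$ this shows that $a\beta>2-2aN$, and in particular $\beta>0$.

We define $h,E,s$ and $\PP_\theta=A_0\Pi_\theta^{-a}$ from these data, and denote by $T^\theta$ the corresponding map $T_{\alpha_\theta,1}$. Since $\PP_\theta\le A_0+\PP$, the bounds (\ref{bd}) show that $(\theta,w)\mapsto T^\theta(w)$ is continuous and compact.

\subsection{A priori estimate}

\begin{proposition}\label{apr}
The fixed points of $T^\theta$, $0\le\theta\le1$, are bounded in $C(S^2)$.
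\end{proposition}
\pf For a fixed point $w$, put $v=\alpha_\theta\ell+w$, $\mu=\frac1{2\pi}h(v)\,dx$ and $\nu=E(v)\,dx$, so that $\nu\ge2\pi\mu$. We fix a smooth cut-off function $\eta$ with values in $[0,1]$, equal to $1$ in $B_1$ and to $0$ outside $B_2$.

\step{Step 1: a Pohozaev identity} Let $X$ be a smooth vector field which vanishes near $\Sigma$ and equals $0$ or $x$ near infinity. Set
$$K_X(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2},$$
a function bounded by the Lipschitz constant of $X$. Differentiating $E(v)$, we find
$$h(v)\nabla v=-\tfrac1a\nabla\big(E(v)\big)-E(v)\nabla\ln\Pi_\theta+h(v)\nabla\ln(\Pi_\theta/Q_\theta).$$
We multiply by $X$ and integrate. On the left we insert $\nabla v(x)=\int\frac{x-y}{|x-y|^2}d\mu(y)$ and symmetrize in $x$ and $y$, as in \cite{Sch}. Since $E(v)=O(|x|^{-2-\varepsilon_0})$, the integrals converge absolutely and there is no boundary term. We obtain
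\begin{equation}\label{poh}
\pi\iint K_X\,d\mu\,d\mu=\int\Big(\frac1a\,{\rm div}X-X\cdot\nabla\ln\Pi_\theta\Big)d\nu+2\pi\int X\cdot\nabla\ln\frac{\Pi_\theta}{Q_\theta}\,d\mu .
\end{equation}
Take $X=(1-\eta(x/R))x$ with $R$ large and fixed. Outside $B_{2R}$ the integrand against $\nu$ is at least $(1-aN)/a$. Since $|\mu|=\alpha_\theta$ and $\nu(B_{2R})\le\int_{B_{2R}}\PP_\theta$, we conclude that
\begin{equation}\label{vol}
|\nu|\le C,\qquad\text{with $C$ independent of $w$ and $\theta$.}
\end{equation}

\step{Step 2: rescaling} Let $w_n$ be fixed points of $T^{\theta_n}$, with $\theta_n\to\theta$. We show that a subsequence is bounded, and we pass to subsequences freely. Fix a small $\delta\in(0,\min_\theta\alpha_\theta)$, and choose $R_n$ so that the measure associated with $w_n$ has mass $\delta$ outside $B_{R_n}$. Put $\lambda_n=1$ if $R_n$ is bounded, and $\lambda_n=R_n$ if $R_n\to\infty$. Define
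$$\hat v_n(y)=v_n(\lambda_ny)+(2M_{\theta_n}-\tfrac2a)\ln\lambda_n,$$
$$\hat\Pi_n(y)=\lambda_n^{-2/a}\Pi_{\theta_n}(\lambda_ny),\qquad \hat Q_n(y)=\lambda_n^{-2M_{\theta_n}}Q_{\theta_n}(\lambda_ny).$$
Then $\hat v_n$ solves (\ref{V}) with the data $\hat\Pi_n,\hat Q_n$. We denote by $s_n,E_n,\mu_n,\nu_n$ the objects attached to $\hat v_n$. The measures are the dilates of the original ones, so (\ref{poh}) and (\ref{vol}) remain valid. From now on $\mu$ and $\nu$ denote the weak limits of $\mu_n$ and $\nu_n$ on $S^2$. We have
$$\hat v_n=c_n+\alpha_{\theta_n}\ell+G\mu_n,\qquad \mu(\{\infty\})\le\delta .$$
If $\lambda_n\to\infty$, then $\hat\Pi_n\to0$ and $\hat Q_n\to|y|^{2M_\theta}$ locally uniformly for $y\ne0$.

The constants $c_n$ are bounded below. Otherwise, since $G\mu_n\le0$, the functions $E_n$ would tend a.e.\ to $\PP_\theta$ (if $\lambda_n=1$) or to $+\infty$ (if $\lambda_n\to\infty$). As $\int\PP_\theta=\infty$, either limit contradicts (\ref{vol}).

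By (\ref{bd}), for large $|y|$,
$$E_n\le Ce^{-ac_n}|y|^{-2-\varepsilon_0}e^{-aG\mu_n}.$$
We now require $\delta$ to be small in terms of $a$ and $\varepsilon_0$. H\"older's inequality and the local form of (\ref{BM}) then give a neighbourhood $\mathcal U$ of $\infty$ and $r>1$ such that
\begin{equation}\label{tight}
\|E_n1_{\mathcal U}\|_r\le C .
\end{equation}

If $\lambda_n=1$, then (\ref{tight}) and $E_n\le A_0+\PP$ show that $G\mu_n$ is uniformly bounded. If $c_n\to+\infty$, then $|\mu_n|\to0$ by (\ref{bd}) and dominated convergence, which is false. So $w_n$ is bounded in this case.

\step{Step 3: the case $\lambda_n\to\infty$ is impossible} By (\ref{tight}), $\mu$ and $\nu$ have no mass at $\infty$. By the choice of $R_n$,
$$\alpha':=\mu(\R^2\setminus\{0\})\ge\delta .$$
Put $\alpha''=\mu(\{0\})=\alpha_\theta-\alpha'$. Let $Z=\{y_i\}$ be the finite set of points of $\R^2\setminus\{0\}$ at which $\gamma_i:=\mu(\{y_i\})\ge2/a$.

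Near any other point of $\R^2\setminus\{0\}$ we have $E_n\le Ce^{-aG\mu_n}$, so $E_n$ is bounded there in some $L^r$, $r>1$. Moreover $s_n\to1$ locally in measure, because $\hat\Pi_n\to0$, $c_n\ge-C$ and $\av{|G\mu_n|}\le C$. Hence, outside $Z\cup\{0\}$, the measures have no atoms and $\nu=2\pi\mu$.

Let $X$ vanish near $0$, equal $0$ or $y$ near infinity, and be of the form $\kappa y+{\rm const}$, $\kappa\in\R$, near each point of $Z$. Then $K_X$ is bounded and continuous $\mu\otimes\mu$-almost everywhere. Passing to the limit in (\ref{poh}),
\begin{equation}\label{poh2}
\pi\iint K_X\,d\mu\,d\mu=\int\Big(\frac1a\,{\rm div}X-2N_\theta\frac{X\cdot y}{|y|^2}\Big)d\nu+4\pi(N_\theta-M_\theta)\int\frac{X\cdot y}{|y|^2}\,d\mu .
\end{equation}
We use two families of fields, whose Lipschitz constants are bounded, and let $\tau\to0$ by dominated convergence. For $X=\eta((y-y_i)/\tau)(y-y_i)$, the kernel $K_X$ tends to $1$ at $(y_i,y_i)$ and to $0$ elsewhere. This gives
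$$\pi\gamma_i^2=\tfrac2a\,\nu(\{y_i\}),\qquad\text{hence}\qquad \nu(\R^2\setminus\{0\})=2\pi\alpha'+\frac{a\pi}2\sum_i\gamma_i\Big(\gamma_i-\frac4a\Big).$$
For $X=(1-\eta(y/\tau))y$, the kernel vanishes at $(0,0)$ and tends to $1$ elsewhere. This gives
$$\pi\big(\alpha_\theta^2-(\alpha'')^2\big)=\Big(\frac2a-2N_\theta\Big)\nu(\R^2\setminus\{0\})+4\pi(N_\theta-M_\theta)\alpha' .$$
Combining the two relations,
$$\alpha'\Big(\alpha_\theta+\alpha''-\frac4a+4M_\theta\Big)=(1-aN_\theta)\sum_i\gamma_i\Big(\gamma_i-\frac4a\Big).$$
The left side is positive by (\ref{adm}). So some $\gamma_i$ exceeds $4/a$, and hence $\alpha_\theta>4/a$. The right side is then at most $(1-aN_\theta)\alpha'(\alpha_\theta-4/a)$. It follows that
$$4M_\theta+aN_\theta(\alpha_\theta-4/a)\le0,$$
which contradicts $N_\theta+M_\theta>0$. \qed

\subsection{Computation of the degree}

\noindent{\bf Proof of Theorem \ref{T2}, except for the necessity.}
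Let $\beta>\beta^{**}$. The expansion of $u$ and the bound on $C$ follow from Lemma \ref{dec}$(i)$ and Proposition \ref{apr}. For existence, it suffices by Proposition \ref{apr} to choose $\alpha_1$ so that $I-T^1$ has nonzero degree on large balls.

For $\theta=1$ we have $\Pi_1=1$ and $Q_1=e^{4\ell/a}$, so
$$h(\alpha_1\ell+w)=A_0f(u),\qquad u=(\alpha_1+4/a)\ell+w .$$
Let $\alpha_1\le1$, and let $w$ be a fixed point of the corresponding map $T_{\alpha_1,t}$, $0\le t\le1$. Since $h\le A_0$, (\ref{fix}) gives $|\nabla u|\le C_1$, with $C_1$ depending only on $a$ and $A_0$. There is $c_0>0$ such that every $C_1$-Lipschitz function $u$ with a zero satisfies $\int A_0f(u)\ge2\pi c_0$. We choose $\alpha_1<\min\{1,1/a,c_0\}$.

Then $u$ has no zero, and so it is positive. Evaluating (\ref{fix}) at the origin gives $\av w\ge-\alpha_1/2$. Moreover
$$h\le A_0e^{-au}\le\pi A_0\,\rho\,e^{-a\av w}e^{-aG\mu_w}.$$
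Since $a\alpha_1<1$, (\ref{BM}) yields $\|h\|_2\le Ce^{-a\av w}\le C$. This bounds $G\mu_w$. As $\int h=2\pi\alpha_1$, it also bounds $\av w$ from above. The fixed points are thus bounded uniformly in $t$.

The degree is therefore that of $c\mapsto\alpha_1-|\mu_c|$. This function is positive for large $c$. It is negative for $c<0$, because $u$ then has a zero. So the degree is $1$. \qed

\section{Multiple solutions}

\noindent{\bf Proof of Theorem \ref{T3}.}
Since $aN>1$, we have $\|\PP\|_r<\infty$ for some $r>1$. Put $\Lambda=\frac1{2\pi}\int\PP$. As $h\le\PP$, all slopes of solutions lie in $(0,\Lambda]$, and all fixed points of $T_{\alpha,t}$ satisfy $\|w-\av w\|_\infty<C_0$ for a fixed $C_0$. We work in the open set $\mathcal O$ defined by this inequality. Two facts hold uniformly for $w\in\mathcal O$ and $\alpha\in[0,\Lambda]$:
\begin{equation}\label{two}
|\mu_w|\to0\ \text{ as }|\av w|\to\infty,\qquad\quad |\mu_w|\ge c(L)>0\ \text{ if }|\av w|\le L .
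\end{equation}
The first follows by dominated convergence from $f(\pm\infty)=0$, and the second from $f>0$. By the first, the fixed points are bounded when $\alpha$ stays in a compact subset of $(0,\Lambda]$. This gives the bound on $C$. It also shows that the set $\mathcal S$ of slopes of solutions is closed in $(0,\Lambda]$.

\step{Step 1: small slopes} Let $L>0$ and $0<\alpha<c(L)$. By (\ref{two}), no $T_{\alpha,t}$ has a fixed point with $|\av w|\le L$. The function $c\mapsto\alpha-|\mu_c|$ is negative on $[-L,L]$ and positive for large $|c|$. By homotopy in $t$, the degree of $I-T_{\alpha,1}$ is $-1$ on $\{\av w<-L\}$ and $+1$ on $\{\av w>L\}$. Here and below, sets are intersected with $\mathcal O$ and with a large ball. In particular $\mathcal S$ is nonempty. Let $\bar\alpha=\max\mathcal S$ and $\bar\beta=\bar\alpha-b$.

\step{Step 2: two solutions} Let $v^*=\alpha^*\ell+w^*$ be a supersolution with $w^*\in C(S^2)$ and $\alpha^*>0$. Integrating its inequality gives $\alpha^*\le\Lambda$. For $0<\alpha<\alpha^*$, the maximum
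$$\omega(\alpha,w)=\max_{\R^2}(\alpha\ell+w-v^*)$$
is attained, and it is continuous in $(\alpha,w)$. It does not vanish at a fixed point of $T_{\alpha,1}$, since the strong maximum principle would give $\alpha\ell+w=v^*$. The degrees of $I-T_{\alpha,1}$ on the sets $\{\omega(\alpha,\cdot)<0\}$ and $\{\omega(\alpha,\cdot)>0\}$ are therefore independent of $\alpha\in(0,\alpha^*)$.

Let $L=C_0+\|w^*\|_\infty$. On $\mathcal O$ we have $\omega<0$ if $\av w<-L$, and $\omega>0$ if $\av w>L$. By Step 1, the two degrees are $-1$ and $+1$. So there are at least two solutions for every slope $\alpha\in(0,\alpha^*)$. Taking for $v^*$ a solution of slope $\bar\alpha$ proves the first assertion of the theorem.

\step{Step 3: dependence on $A_0$} We have $\bar\alpha\le\Lambda$, and $\Lambda\to0$ as $A_0\to0$. Let $\zeta$ be smooth, zero near $\Sigma$, and equal to $\ln|x|$ near infinity. Given $\alpha^*>0$, the function $\alpha^*\zeta$ is a supersolution for large $A_0$, because $\Delta\zeta$ has compact support in $\R^2\setminus\Sigma$. Step 2 then gives $\bar\alpha\ge\alpha^*$. \qed

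\section{Nonexistence}

Let $v$ be a solution of slope $\alpha$ with $v-\alpha\ell$ bounded. For a subharmonic function $w$ with $w-v$ bounded, put
$$\mathcal E(w)=\frac12\int(w-v)(\Delta w+\Delta v).$$
Let $\Omega=\{\tau\in\C:\ 0<{\rm Re}\,\tau<1\}$. We use two facts from \cite{B}. They are stated there for metrics on line bundles, and we translate them to the case of $\mathbb{CP}^1$, where $2w/\alpha$ is a bounded semipositive metric on $\mathcal O(1)$.

\smallskip
\noindent{\bf (B1)} \cite[Sections 2.2 and 2.4]{B} {\it Let $\tilde v$ be subharmonic with $\tilde v-v$ bounded. There is a family $(v_t)_{0\le t\le1}$ with $v_0=v$, $v_1=\tilde v$ and $|v_t-v_{t'}|\le C|t-t'|$, such that $(\tau,x)\mapsto v_{{\rm Re}\,\tau}(x)$ is plurisubharmonic in $\Omega\times\C$ and $\mathcal E(v_t)=t\mathcal E(\tilde v)$. Moreover $\mathcal E(v_t)\le\int(v_t-v)\Delta v$.}

\smallskip
\noindent{\bf (B2)} \cite[Theorem 1.1]{B} {\it Let $(\tau,x)\mapsto\phi_{{\rm Re}\,\tau}(x)$ be plurisubharmonic in $\Omega\times\C$, with $\phi_t\le4\ell+C$. Then $t\mapsto\ln\int_\C e^{-\phi_t}dx$ is concave.}

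\smallskip
\noindent The growth condition in (B2) ensures that $\phi_t$ extends to a semipositive, possibly singular, metric on the anticanonical bundle of $\mathbb{CP}^1$.

\begin{lemma}\label{conv}
Let $\tilde v$ be as in {\rm(B1)}, and write $I(w)=\int E(w)\,dx$.

\noindent$(i)$ If $aN<1$ and $2<a(\alpha+2M)\le4$, then $I(v)\ln\big(I(\tilde v)/I(v)\big)\le-a\mathcal E(\tilde v)$.

\noindent$(ii)$ If $aN=1$ and $\beta<0$, then $\int\big(E(\tilde v)-E(v)\big)dx\le-a\mathcal E(\tilde v)$.
\end{lemma}
\pf Since $v_t(x)$ is convex and Lipschitz in $t$, its right derivative $\dot v$ at $t=0$ exists and is bounded. By (B1),
$$\mathcal E(\tilde v)\le\int\dot v\,h(v)\,dx .$$
Take $\varepsilon=0$ in case $(i)$ and $0<\varepsilon<1$ in case $(ii)$. The function $\phi_t=a\ln(\Pi+Qe^{v_t})+\varepsilon\ell$ is jointly plurisubharmonic, because $\ln\Pi$ and $\ln Q+v_t$ are. It is at most $4\ell+C$, since $a\max\{2N,\alpha+2M\}+\varepsilon\le4$. The integrals $I_\varepsilon(v_t)=\int E(v_t)e^{-\varepsilon\ell}dx$ are finite and continuous in $t\in[0,1]$. By (B2), $\ln I_\varepsilon(v_t)$ lies below its tangent at $t=0$. Since $E'=-ah$, this reads
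$$I_\varepsilon(v)\ln\frac{I_\varepsilon(\tilde v)}{I_\varepsilon(v)}\le-a\int\dot v\,h(v)e^{-\varepsilon\ell}dx .$$
This proves $(i)$. In case $(ii)$, (\ref{der}) gives $|E(\tilde v)-E(v)|\le Ch(v)\in L^1$. As $\varepsilon\to0$, the difference $I_\varepsilon(\tilde v)-I_\varepsilon(v)$ tends to $\int(E(\tilde v)-E(v))$, while $I_\varepsilon(v)\to\infty$. Passing to the limit gives $(ii)$. \qed

We apply the lemma to the dilations
$$\tilde v_\lambda(x)=v(x/\lambda)+b\ln\lambda,\qquad\lambda\ge1 .$$
The constants below do not depend on $\lambda$. In both cases of the lemma, $\int\ell\,h(v)<\infty$ by Lemma \ref{dec}$(i)$. We also have $v(x/\lambda)\ge-C$ and $v(\lambda x)\le\alpha\ln\lambda+\alpha\ell(x)+C$. A change of variables therefore gives
\begin{equation}\label{en}
\mathcal E(\tilde v_\lambda)=2\pi\alpha b\ln\lambda+\frac12\int\big(v(x/\lambda)-v(\lambda x)\big)h(v)\,dx\ge\pi\alpha(2b-\alpha)\ln\lambda-C .
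\end{equation}
With $x=\lambda y$, we have
\begin{equation}\label{sc}
E(\tilde v_\lambda)\,dx=A_0\lambda^{2-2aN}\Big(\prod|y-p_j/\lambda|^{2n_j}+e^{v(y)}\prod|y-q_j/\lambda|^{2m_j}\Big)^{-a}dy .
\end{equation}

\noindent{\bf End of the proof of Theorem \ref{T2}.}
Let $aN<1$, and let $v$ be a solution with $\beta>\beta^*$. By Lemma \ref{dec}, $a(\alpha+2M)>2$ and $v-\alpha\ell$ is bounded. Since $\alpha>0$, it remains to prove that $a\alpha>4-4aM$.

Suppose not. Then $a(\alpha+2M)\le4$, and Lemma \ref{conv}$(i)$ applies. Integrating (\ref{sc}) over $|y|<1$ gives $I(\tilde v_\lambda)\ge c\lambda^{2-2aN}$. Using (\ref{en}) and letting $\lambda\to\infty$, we obtain
$$(2-2aN)\,I(v)\le a\pi\alpha(\alpha-2b).$$
But $I(v)>\int h(v)=2\pi\alpha$. Hence $4-4aN<a\alpha-4aN+4aM$, which is a contradiction. \qed

\noindent{\bf End of the proof of Theorem \ref{T1}.}
Let $aN=1$, and let $v$ be a type I solution, so that $-b<\beta\le0$.

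Assume first that $\beta<0$. Then $v-\alpha\ell$ is bounded by Lemma \ref{dec}$(i)$. For $|y|\ge1$, the density in (\ref{sc}) is at least $A_0|y|^{-2}(1-C|y|^{-1}-C|y|^\beta)$. So for large $L>\lambda$,
$$\int_{B_L}E(\tilde v_\lambda)\,dx\ge2\pi A_0\ln(L/\lambda)-C,\qquad \int_{B_L}E(v)\,dx\le\int_{B_L}\PP\,dx\le2\pi A_0\ln L+C .$$
Note that $\alpha(2b-\alpha)=b^2-\beta^2$. Letting $L\to\infty$ and using Lemma \ref{conv}$(ii)$ with (\ref{en}), we get
$$-2\pi A_0\ln\lambda\le-a\pi(b^2-\beta^2)\ln\lambda+C .$$
Letting $\lambda\to\infty$ gives $b^2-\beta^2\le2A_0/a$.

Now let $\beta\le0$ be arbitrary. By Lemmas \ref{move}$(ii)$ and \ref{below}, there is $A'<A_0$ for which the equation with constant $A'$ has type I solutions with every exponent $\beta'\in(-b,\beta)$. By the previous paragraph, $b^2-(\beta')^2\le2A'/a$. Letting $\beta'\uparrow\beta$, we conclude that $b^2-\beta^2<2A_0/a$. \qed

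\begin{thebibliography}{99}\small

\bibitem{AGGPY} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez, O. Garc\'ia-Prada, V. P. Pingali and C.-J. Yao, Gravitating vortices and symplectic reduction by stages, arXiv:2406.03639.

\bibitem{Be} R. J. Berman, K-polystability of $\mathbb Q$-Fano varieties admitting K\"ahler--Einstein metrics, {\it Invent. Math.} 203 (2016), 973--1025.

\bibitem{B} B. Berndtsson, A Brunn--Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry, {\it Invent. Math.} 200 (2015), 149--200; arXiv:1303.4975.

\bibitem{BM} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, {\it Comm. Partial Differential Equations} 16 (1991), 1223--1253.

\bibitem{Ch} M. Chae, Existence of multi-string solutions of the gauged harmonic map model, {\it Lett. Math. Phys.} 59 (2002), 173--188.

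\bibitem{CHV} H. Chen, H. Hajaiej and L. V\'eron, Qualitative properties of solutions to semilinear elliptic equations from the gravitational Maxwell gauged $O(3)$ sigma model, arXiv:2002.02685. Theorem numbers refer to the arXiv text.

\bibitem{CY} J.-L. Chern and S.-G. Yang, Evaluating solutions on an elliptic problem in a gravitational gauge field theory, {\it J. Funct. Anal.} 265 (2013), 1240--1263.

\bibitem{CKL} K. Choe, N. Kim and C.-S. Lin, Existence of self-dual non-topological solutions in the Chern--Simons Higgs model, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 837--852.

\bibitem{CH1} N. Choi and J. Han, Classification of solutions of elliptic equations arising from a gravitational $O(3)$ gauge field model, {\it J. Differential Equations} 264 (2018).

\bibitem{CH2} N. Choi and J. Han, Existence of non-topological multi-string solutions for a gravitational $O(3)$ gauge field model, {\it Proc. Amer. Math. Soc.} 147 (2019), 1429--1445.

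\bibitem{H} L. H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, {\it Acta Math.} 113 (1965), 89--152.

\bibitem{Sch} S. Schochet, The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation, {\it Comm. Partial Differential Equations} 20 (1995), 1077--1104.

\bibitem{S} K. Song, Improved existence results of solutions to the gravitational Maxwell gauged $O(3)$ sigma model, {\it Proc. Amer. Math. Soc.} 144 (2016), 3499--3505.

\bibitem{Y} Y. Yang, {\it Solitons in Field Theory and Nonlinear Analysis}, Springer, New York, 2001.

\end{thebibliography}

\end{document}
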